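\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\repdim}{\operatorname{repdim}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\StMod}{\operatorname{\underline{Mod}}}
\newcommand{\La}{\Lambda}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
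\newcommand{\Der}{\mathsf{D}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{examples}{Examples}
\newtheorem*{assumption}{Assumption}

\begin{document}
\title{Representation dimension and Kodaira--Spencer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic zero, a nonzero product of $m$
Kodaira--Spencer classes in the Hochschild cohomology of a finite
dimensional algebra forces its representation dimension to be at
least $2m$. For every $c \ge 2$, we use this to construct a complex
symmetric algebra with finitely generated cohomology and complexity
$c$, whose stable module category has dimension $c-1$, and whose
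representation dimension lies between $2c-4$ and $2c$. Thus the
representation dimension of a selfinjective algebra can exceed
Rouquier's lower bound by an arbitrarily large amount, even when
cohomology is finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

The representation dimension of an Artin algebra was defined by
Auslander in \cite{Auslander}, and Iyama proved in \cite{Iyama1} that
it is always finite. Since it is an infimum over all
generator-cogenerators, lower bounds are hard to come by. The first
ones greater than three are due to Rouquier, who proved in
\cite{Rouquier2} that a non-semisimple selfinjective algebra $\La$
satisfies
$$\repdim \La \ge \dim ( \stmod \La ) + 2,$$
and that equality holds for exterior algebras. Further bounds, all
based on ghost maps or on families of modules, were given in
\cite{BIKO}, \cite{BerghOppermann} and \cite{Oppermann}.

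For selfinjective algebras with finitely generated cohomology, Bergh
proved in \cite{Bergh} that $\dim ( \stmod \La ) \ge c-1$, where $c$
is the maximal complexity of a module. He deduced that the
representation dimension lies between $c+1$ and the Loewy length, and
asked for its exact value. The natural candidate is the right hand
side of Rouquier's inequality. It is the correct value when the stable
category has dimension zero, by a theorem of Yoshiwaki (cf.\
\cite{Yoshiwaki}), and we know of no selfinjective algebra in the
literature for which the inequality has been shown to be strict.

In this paper we show that the candidate fails, by a factor tending to
two. For every $c \ge 2$ we construct a complex symmetric algebra
$\La$, with finitely generated cohomology and maximal complexity $c$,
such that
$$\dim ( \stmod \La ) = c-1, \qquad 2c-4 \le \repdim \La \le 2c.$$
Here $2c$ is the Loewy length. So Bergh's bound for the stable
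category is attained, but the representation dimension lies at the
opposite end of his interval. We determine it only up to the stated
error, and the exact value asked for in \cite{Bergh} remains open.

Such a result requires a lower bound which does not pass through the
dimension of the stable category. Ours comes from the derivations of
the ground field. A derivation deforms an algebra to first order, and
at the same time it deforms the endomorphism ring of every generator.
Each factor in a nonzero product of the resulting Hochschild classes
therefore contributes \emph{two} to the global dimension of that ring.
We apply this to trivial extensions of the higher canonical algebras
of \cite{HIMO}, with transcendental parameters. The dimension of the
stable category is bounded by adapting Olander's argument for
quasi-affine schemes (cf.\ \cite{Olander1}). The closest precedent we
know for the phenomenon is also due to Olander: on a curve of positive
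genus, it takes more steps to build the diagonal than to build the
objects of the derived category (cf.\ \cite{Olander2}).

\section{Representation dimension}

Throughout, $k$ is an algebraically closed field of characteristic
zero, modules are right modules, and $D = \Hom_k(-,k)$. Let $\La$ be a
finite dimensional $k$-algebra, with radical $\ra$ and Loewy length
$\ell\ell(\La)$. Its \emph{representation dimension} $\repdim \La$ is
the least global dimension of $\End_\La(M)$, where $M$ runs through
the finitely generated generator-cogenerators. The \emph{complexity}
$\cx M$ of a finitely generated module is the least integer $t \ge 0$
such that $\dim_k \Ext^n_\La(M, \La/\ra) = O(n^{t-1})$. It is largest
for $M = \La / \ra$.

Let $G$ be an object of a triangulated category $\mathcal{T}$. We
write $\langle G \rangle_1$ for the closure of $G$ under shifts,
finite sums and summands. For $n \ge 2$, we write $\langle G
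\rangle_n$ for the class of summands of extensions of an object of
$\langle G \rangle_1$ by an object of $\langle G \rangle_{n-1}$.
Following \cite{Rouquier1}, the \emph{dimension} of $\mathcal{T}$ is
the least $d$ such that $\mathcal{T} = \langle G \rangle_{d+1}$ for
some $G$. When $\La$ is selfinjective, this applies to the stable
category $\stmod \La$ of finitely generated modules, and we have the
following bounds of Rouquier and Auslander.

\begin{proposition}[{\cite[Proposition 3.7]{Rouquier2},
\cite{Auslander}}]\label{classical}
A non-semisimple selfinjective algebra $\La$ satisfies
$\dim ( \stmod \La ) + 2 \le \repdim \La \le \ell\ell(\La)$.
\end{proposition}

We now recall the Kodaira--Spencer classes of deformation theory, in
the form we need. Let $\partial \colon k \to k$ be a derivation. A
\emph{$\partial$-connection} on a vector space $V$ is an additive map
$\nabla \colon V \to V$ such that
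$$\nabla ( \lambda v ) = \partial(\lambda) v + \lambda \nabla(v)
\qquad (\lambda \in k, \ v \in V).$$
Given a basis of $V$, there is a unique $\partial$-connection which
vanishes on it. If $\nabla$ is a $\partial$-connection on a
$k$-algebra $A$, put
$$\mu_\nabla(a,b) = \nabla(ab) - \nabla(a)b - a\nabla(b).$$
The terms involving $\partial(\lambda)$ cancel, so $\mu_\nabla$ is
$k$-bilinear. It satisfies the Hochschild cocycle identity, since it
is the formal coboundary of $-\nabla$. Two $\partial$-connections
differ by a $k$-linear map. Hence the class
$$\kappa_\partial(A) = [\mu_\nabla] \in \HH^2(A)$$
in Hochschild cohomology over $k$ depends only on $\partial$. We
define the \emph{Kodaira--Spencer length} of $A$ as
$$\ks A = \sup \{ m \ge 0 \mid \kappa_{\partial_1}(A) \cdots
\kappa_{\partial_m}(A) \neq 0 \text{ for some derivations }
\partial_1, \dots, \partial_m \text{ of } k \}.$$

In general, a Hochschild class of $\La$ need not extend to the
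endomorphism ring of a generator. The point of the following lemma is
that these particular classes always do.

\begin{lemma}\label{retract}
Let $\Gamma$ be a finite dimensional algebra and $A \subseteq \Gamma$
a subalgebra, whose identity may differ from that of $\Gamma$. Suppose
there is a linear map $\rho \colon \Gamma \to A$ which restricts to
the identity on $A$, and which commutes with left and right
multiplication by elements of $A$. Then $\ks A \le \ks \Gamma$.
\end{lemma}

\begin{proof}
Extend a basis of $A$ to a basis of $\Gamma$. Given derivations
$\partial_1, \dots, \partial_m$ with $m \ge 1$, let $\nabla_1, \dots,
\nabla_m$ be the connections vanishing on this basis, and let $\mu_1,
\dots, \mu_m$ be their cocycles. Each $\nabla_i$ preserves $A$, so
$\mu_i$ restricts to a cocycle $A \otimes_k A \to A$ representing
$\kappa_{\partial_i}(A)$.

Suppose that $\mu_1 \smile \cdots \smile \mu_m = \delta \beta$ for a
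Hochschild cochain $\beta$ of $\Gamma$. The operation of restricting a
cochain to $A$ and composing with $\rho$ commutes with the
differential $\delta$. It sends $\mu_1 \smile \cdots \smile \mu_m$ to
the cup product of the restricted cocycles. That product is therefore
a coboundary as well.
\end{proof}

The lemma applies to $A = e \Gamma e$ for an idempotent $e$, with
$\rho(x) = exe$. This gives our lower bound.

\begin{theorem}\label{lower}
Every finite dimensional algebra $\La$ satisfies $\repdim \La \ge 2
\ks \La$.
\end{theorem}

\begin{proof}
Let $M$ be a finitely generated generator, and put $\Gamma =
\End_\La(\La \oplus M)$. This algebra is Morita equivalent to
$\End_\La(M)$, and $\La \cong e \Gamma e$ for an idempotent $e$. Thus
$\ks \La \le \ks \Gamma$ by Lemma \ref{retract}. Since $k$ is
algebraically closed, the projective dimension of $\Gamma$ as a
bimodule equals $\gldim \Gamma$ (cf.\ \cite[Section 1.5]{Happel2}).
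Hence $\HH^n(\Gamma) = 0$ for $n > \gldim \Gamma$, and so $2 \ks
\Gamma \le \gldim \Gamma$.
\end{proof}

\section{Canonical algebras}

From now on we assume that $k$ has infinite transcendence degree over
$\mathbb{Q}$; for instance, we may take $k = \mathbb{C}$. Fix integers
$d,r \ge 1$, and choose elements
$$t_{ij} \in k \qquad (1 \le i \le r, \ 0 \le j \le d)$$
which are algebraically independent over $\mathbb{Q}$. Consider the
complete intersection
$$R = k[x_0, \dots, x_{d+r}] \Big/ \Big( x_{d+i}^2 - \sum_{j=0}^d
t_{ij} x_j^2 \ \Big| \ 1 \le i \le r \Big).$$
Put $z_j = x_j^2$ for $0 \le j \le d$, and let $S = k[z_0, \dots,
z_d]$ be the polynomial subring they generate, graded so that each
$z_j$ has degree one. For $0 \le a \le d+r$, the element $f_a = x_a^2$
is a linear form in $S$, and any $d+1$ of these forms are linearly
independent. The ring $R$ is a free $S$-module on the squarefree
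monomials $x_I = \prod_{a \in I} x_a$, where $I \subseteq \{ 0, \dots,
d+r \}$.

Let $\LL$ be the abelian group with generators $\vec{x}_0, \dots,
\vec{x}_{d+r}, \vec{c}$ and relations $2 \vec{x}_a = \vec{c}$, and
grade $R$ by $\deg x_a = \vec{x}_a$. Every $\vec{u} \in \LL$ is
uniquely of the form $\sum_{a \in I} \vec{x}_a + s \vec{c}$ with $s
\in \Z$, and then $R_{\vec{u}} = x_I S_s$. We order $\LL$ by declaring
that $\vec{u} \ge 0$ when $s \ge 0$. For $m \ge 0$, define the matrix
algebra
$$B_m = \big( R_{\vec{u} - \vec{v}} \big)_{0 \le \vec{u}, \vec{v} \le
m \vec{c}}.$$
It is finite dimensional and triangular, hence of finite global
dimension. The algebra $B = B_d$ is the \emph{$d$-canonical algebra}
of \cite{HIMO} with $d+r+1$ weights, all equal to two.

The next result is an algebraic version of the nonvanishing of a
Yukawa coupling. Its proof uses the classical duality between
intersections of quadrics and Clifford algebras, but we verify
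directly what is needed.

\begin{proposition}\label{product}
The algebra $B$ satisfies $\ks B \ge \min \{ d, r-1 \}$.
\end{proposition}

\begin{proof}
Put $m = \min \{ d, r-1 \}$; we may assume that $m \ge 1$. Since $B_m
= eBe$ for an idempotent $e$, it suffices by Lemma \ref{retract} to
show that $\ks B_m \ge m$.

Extend the partial derivative $\partial / \partial t_{ij}$ to a
derivation $\partial_{ij}$ of $k$, which is possible in characteristic
zero. The monomials $x_I z_0^{n_0} \cdots z_d^{n_d}$ form a
homogeneous basis of $R$, and placing them in the appropriate matrix
positions gives a basis of $B_m$. Let $\mu_{ij}$ be the cocycle of the
$\partial_{ij}$-connection which vanishes on this basis. For two
composable matrices with single entries $x_a$ and $x_{a'}$, we have
\begin{equation}\label{values}
\mu_{ij}(x_a, x_{a'}) =
\begin{cases}
z_j & \text{if } a = a' = d+i, \\
0 & \text{otherwise,}
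\end{cases}
\end{equation}
where the value is placed in the position of the product.

Let $S' = k[\chi_1, \dots, \chi_r]$ be another polynomial ring, with
its standard grading, and consider the linear forms
$$g_{d+i} = \chi_i \quad (1 \le i \le r), \qquad g_j = - \sum_{i=1}^r
t_{ij} \chi_i \quad (0 \le j \le d).$$
They are chosen so that $\sum_a f_a \otimes g_a = 0$ in $S \otimes_k
S'$. Let $C$ be the Clifford algebra over $S'$ with generators $\xi_0,
\dots, \xi_{d+r}$ and relations $\xi_a^2 = g_a$ and $\xi_a \xi_{a'} =
- \xi_{a'} \xi_a$ for $a \neq a'$. It is free over $S'$ on the
squarefree monomials, and it is $\LL$-graded by $\deg \xi_a =
\vec{x}_a$ and $\deg \chi_i = \vec{c}$. In $R \otimes_k C$ we have
\begin{equation}\label{square}
\sum_{a,a'} x_a x_{a'} \otimes \xi_a \xi_{a'} = \sum_a f_a \otimes g_a
= 0.
\end{equation}
Finally, let $\Sigma = \bigoplus_{s \ge 0} S_s \otimes_k S'_s$ be the
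Segre product, and let $J \subseteq \Sigma$ be the ideal generated by
the elements $f_a \otimes g_a$.

We define a linear map $\pi$ from the Hochschild $2m$-cochains of
$B_m$ to $\Sigma_m$. Call a sequence $(a_1, \dots, a_{2m})$
\emph{admissible} if $\vec{x}_{a_1} + \cdots + \vec{x}_{a_{2m}} = m
\vec{c}$. For such a sequence put $\vec{u}_s = \vec{x}_{a_{s+1}} +
\cdots + \vec{x}_{a_{2m}}$, and let $b_s \in B_m$ be the matrix with
the single entry $x_{a_s}$ in position $(\vec{u}_{s-1}, \vec{u}_s)$.
For a cochain $\alpha$, let
$$\pi(\alpha) = \sum \alpha(b_1, \dots, b_{2m})_{m\vec{c},0} \otimes
\xi_{a_1} \cdots \xi_{a_{2m}} \ \in \ R_{m\vec{c}} \otimes_k
C_{m\vec{c}} = \Sigma_m.$$
The sum is taken over the admissible sequences, and the subscript
denotes a matrix entry. By \eqref{values}, exactly one sequence
contributes to the value of $\pi$ on a cup product of our cocycles,
and
\begin{equation}\label{monomials}
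\pi ( \mu_{i_1j_1} \smile \cdots \smile \mu_{i_mj_m} ) = z_{j_1}
\cdots z_{j_m} \otimes \chi_{i_1} \cdots \chi_{i_m}.
\end{equation}

We claim that $\pi$ maps coboundaries into $J_m$. For a
$(2m-1)$-cochain $\beta$, the value of $\delta \beta$ at $(b_1, \dots,
b_{2m})$ is
$$b_1 \beta(b_2, \dots, b_{2m}) + \sum_{s=1}^{2m-1} (-1)^s \beta(
\dots, b_sb_{s+1}, \dots ) + \beta(b_1, \dots, b_{2m-1}) b_{2m}.$$
Consider the middle term with index $s$, and fix all the entries of
the sequence except $a_s$ and $a_{s+1}$. This fixes the other
arguments of $\beta$, as well as the position and the degree of
$b_sb_{s+1}$. The sum of the elements $x_{a_s} x_{a_{s+1}} \otimes
\xi_{a_s} \xi_{a_{s+1}}$ over the possible pairs $(a_s, a_{s+1})$ is a
homogeneous component of \eqref{square}, and hence zero. Thus the
middle terms contribute nothing to $\pi(\delta\beta)$. For the first
term, put $a = a_1$. Its $(m\vec{c},0)$-entry belongs to $x_a
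R_{m\vec{c} - \vec{x}_a} = f_a S_{m-1}$, while $\xi_{a_1} \cdots
\xi_{a_{2m}}$ belongs to $\xi_a C_{m\vec{c} - \vec{x}_a} = g_a
S'_{m-1}$. The contribution of this term therefore lies in $J_m$. The
same argument, with $a = a_{2m}$, applies to the last term, and the
claim follows.

The elements \eqref{monomials} span $\Sigma_m$, so it only remains to
show that $J_m \neq \Sigma_m$. The ring $\Sigma$ is defined by the $2
\times 2$ minors of a generic $(d+1) \times r$ matrix. It is
Cohen--Macaulay of dimension $d+r$ (cf.\ \cite[Section
7.3]{BrunsHerzog}), with Hilbert series
$$\sum_{s \ge 0} \binom{s+d}{d} \binom{s+r-1}{r-1} y^s =
\frac{1}{(1-y)^{d+r}} \sum_{s \ge 0} \binom{d}{s} \binom{r-1}{s}
y^s.$$
A general sequence of $d+r$ elements of $\Sigma_1$ is regular. The
multiplication map $\Sigma_{m-1}^{d+r} \to \Sigma_m$ which it defines
thus has a cokernel of dimension $\binom{d}{m} \binom{r-1}{m} > 0$.
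Surjectivity is an open condition, so this map is not surjective for
any sequence of $d+r$ elements. The $d+r+1$ generators of $J$ have sum
zero, so $d+r$ of them suffice, and consequently $J_m \neq \Sigma_m$.
\end{proof}

We close this section with the geometric facts about $B$ that we
need. Let $\Qcoh \X$ be the category of $\LL$-graded $R$-modules
modulo the locally finite dimensional ones, and let $\coh \X$ be the
subcategory given by the finitely generated modules. These are the
sheaves on a \emph{Geigle--Lenzing projective space} $\X$. Write
$\OO(\vec{u})$ for the image of $R(\vec{u})$, and put
$$\vec{\omega} = r \vec{c} - \sum_{a=0}^{d+r} \vec{x}_a, \qquad
\text{so that} \qquad 2 \vec{\omega} = (r-d-1) \vec{c}.$$

\begin{proposition}[\cite{HIMO}]\label{GL}
\begin{enumerate}
\item[(i)] The category $\coh \X$ is Noetherian of global dimension
$d$, and $(\vec{\omega})[d]$ is a Serre functor on $\Der^b(\coh \X)$.
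\item[(ii)] The space $\Ext^i_\X(\OO(\vec{u}), \OO(\vec{v}))$ is
$R_{\vec{v}-\vec{u}}$ for $i=0$, it is $D(R_{\vec{u} - \vec{v} +
\vec{\omega}})$ for $i=d$, and it vanishes otherwise.
\item[(iii)] The sheaf $T = \bigoplus_{0 \le \vec{u} \le d\vec{c}}
\OO(\vec{u})$ is a tilting object with endomorphism algebra $B$. In
particular, there is an equivalence $\Der^b(\coh \X) \simeq
\Der^b(\mod B)$ taking $T$ to $B$.
\end{enumerate}
\end{proposition}

\section{Trivial extensions}

We denote by $\La = \La(d,r)$ the trivial extension $B \ltimes DB$.
This is a non-semisimple symmetric algebra. We begin with its
representation dimension.

\begin{proposition}\label{bounds}
The algebra $\La = \La(d,r)$ satisfies
$$2 \min \{ d, r-1 \} \le \repdim \La \le \ell\ell(\La) = 2d+2.$$
\end{proposition}

\begin{proof}
Lemma \ref{retract} applies to the projection $\La \to B$, so the
first inequality follows from Theorem \ref{lower} and Proposition
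\ref{product}. The second is part of Proposition \ref{classical}.

Giving each $x_a$ degree one, we obtain a grading of $B$ in degrees
$0, \dots, 2d$, with semisimple part in degree zero. Extend it to
$\La$ by placing the dual of the degree $i$ component in degree
$2d+1-i$. Then $\ra$ is the part of positive degree, and so
$\ra^{2d+2} = 0$. On the other hand, the matrix with the single entry
$x_0^{2d}$ in position $(d\vec{c},0)$ lies in $\ra^{2d}$ and does not
annihilate $DB$. Hence $\ra^{2d+1} \neq 0$.
\end{proof}

To study the stable category, we use instead the $\Z$-grading of $\La$
with $B$ in degree zero and $DB$ in degree one. Let $\StMod \La$ and
$\StMod^\Z \La$ be the stable categories of all modules and of all
graded modules. Both are compactly generated, and up to isomorphism
their compact objects are the finitely generated modules. Denote by
$\sigma$ the degree shift, given by $(\sigma N)_j = N_{j+1}$.

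\begin{lemma}\label{graded}
There is a triangle equivalence $\StMod^\Z \La \simeq \Der(\Qcoh \X)$
under which $\sigma[-d-1]$ preserves the standard t-structure, and
sends $\OO(\vec{u})$ to $\OO(\vec{u} + \vec{\omega})$ for all $\vec{u}
\in \LL$. Moreover, every object of $\Qcoh \X$ has injective dimension
at most $d$, and $\Der(\Qcoh \X)$ is the homotopy category of
complexes of injective objects.
\end{lemma}

\begin{proof}
The category $\Qcoh \X$ is a locally Noetherian Grothendieck category,
generated by the $\OO(\vec{u})$. For coherent $X$, the functor
$\Ext^{d+1}_\X(X,-)$ commutes with filtered colimits, so it vanishes
by Proposition \ref{GL}(i). Baer's criterion now gives the bound on
injective dimensions. In particular, acyclic complexes of injectives
are contractible, which proves the last assertion. By
\cite[Proposition 2.3]{Krause}, it follows that $\Der(\Qcoh \X)$ is
compactly generated, with compact objects $\Der^b(\coh \X)$.

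By Happel's theorem (cf.\ \cite[Chapter II]{Happel1}), the compact
objects of $\StMod^\Z \La$ form a category equivalent to $\Der^b(\mod
B)$. Thus both $\StMod^\Z \La$ and $\Der(\Qcoh \X)$ are algebraic
triangulated categories generated by a compact tilting object with
endomorphism algebra $B$. By \cite[Section 4.3]{Keller}, both are
equivalent to $\Der(\Mod B)$.

Since $D\La \cong \sigma \La$ as graded bimodules, Auslander--Reiten
duality shows that $\sigma[-1]$ is a Serre functor on the compact
objects. On these objects it is therefore isomorphic to
$(\vec{\omega})[d]$, which gives the assertion about the
$\OO(\vec{u})$. Finally, a complex $K$ has no cohomology in degrees
$\le 0$ if and only if $\Hom(\OO(\vec{u})[i], K) = 0$ for all
$\vec{u}$ and all $i \ge 0$. This condition is preserved by
$\sigma[-d-1]$ and its inverse, hence so is the t-structure.
\end{proof}

After forgetting the grading, twisting by $\vec{\omega}$ becomes a
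shift. If $\vec{\omega}$ has infinite order, then the shifts of a
single module account for all the line bundles on $\X$. The following
proof combines this observation with the arguments of
\cite[Proposition 4.5]{Christensen} and \cite{Olander1}. It is carried
out in the ungraded category, since a $\La$-module need not be
gradable.

\begin{proposition}\label{dimension}
If $r \neq d+1$, then $\La = \La(d,r)$ satisfies $\dim ( \stmod \La )
\le d$.
\end{proposition}

\begin{proof}
For a graded module $N$, put $FN = \bigoplus_j N_j$ and $F'N = \prod_j
N_j$. For an ungraded module $M$, let $UM$ be the graded module with
$(UM)_j = M$ for every $j \in \Z$. These three functors are exact,
with $F$ left adjoint and $F'$ right adjoint to $U$. Since projective
and injective modules coincide, they induce adjoint triangle functors
between the stable categories. There are natural isomorphisms
$$F \sigma \cong F, \qquad \sigma U \cong U, \qquad UF'N \cong
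\prod_{j \in \Z} \sigma^j N,$$
and the counit $UF'N \to N$ is the projection onto the factor $j=0$.
If $UM$ is stably zero, then so is $M$, because the simple modules
generate $\StMod \La$ and lie in the image of $F$.

Identify $\StMod^\Z \La$ with $\Der(\Qcoh \X)$ by Lemma \ref{graded},
and let $\tau$ be the autoequivalence of $\Qcoh \X$ induced by
$\sigma[-d-1]$. For $M \in \StMod \La$, let $h^i(M)$ be the $i$th
cohomology sheaf of $UM$. The isomorphism $\sigma U \cong U$ gives
natural isomorphisms
\begin{equation}\label{periodic}
h^i \cong \tau h^{i+d+1}.
\end{equation}
Call a map $f$ in $\StMod \La$ \emph{null} if $h^i(f) = 0$ for all
$i$. The null maps form an ideal.

Let $I$ be an injective sheaf. By adjunction, we have
\begin{equation}\label{represent}
\sHom_\La(M, F'I[-i]) \cong \Hom_\X(h^i(M), I).
\end{equation}
Furthermore, $UF'I$ is the product of the objects $(\tau^j
I)[j(d+1)]$. These are injective sheaves placed in distinct degrees,
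so their product is the complex with these terms and zero
differential. Consequently, for $0 \le i,i' \le d$, the sheaf
$h^{i'}(F'I[-i])$ is $I$ if $i = i'$, and zero otherwise. The
bijection \eqref{represent} is given by applying $h^i$. In particular,
every null map into $F'I[-i]$ is zero.

We claim that if all the $h^i(M)$ have injective dimension at most
$s$, then every composition of $s+1$ null maps ending in $M$ is zero.
Choose injective envelopes $h^i(M) \to I_i$ for $0 \le i \le d$. By
\eqref{represent}, they determine a triangle
$$M'[-1] \to M \to M'' \to M', \qquad M'' = \bigoplus_{i=0}^d
F'I_i[-i].$$
The map $h^i(M) \to h^i(M'')$ is an injective envelope for $0 \le i
\le d$, and hence for all $i$ by \eqref{periodic}. Its cokernel is
therefore $h^i(M')$. If $s=0$, then $UM' = 0$, so $M \cong M''$ and
the claim holds. If $s>0$, then the sheaves $h^i(M')$ have injective
dimension at most $s-1$. Given $s+1$ composable null maps ending in
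$M$, the last one vanishes when composed with $M \to M''$, so it
factors through $M'[-1]$. The whole composition then factors through a
composition of $s$ null maps ending in $M'[-1]$, and this is zero by
induction. This proves the claim. By Lemma \ref{graded}, every
composition of $d+1$ null maps is thus zero.

The group $\LL$ is finitely generated of rank one, and $\vec{\omega}$
has infinite order since $r \neq d+1$. Hence $\LL / \Z \vec{\omega}$
is finite. Let $G \in \stmod \La$ be the sum of the objects
$F\OO(\vec{u})$, where $\vec{u}$ runs through a set of coset
representatives. Since $F\OO(\vec{u} + \vec{\omega}) \cong
F\OO(\vec{u})[-d-1]$, every $F\OO(\vec{u})$ belongs to $\langle G
\rangle_1$. Suppose that a map $f \colon M \to M_1$ vanishes on all
maps into $M$ from shifts of $G$. By adjunction, $Uf$ vanishes on all
maps $\OO(\vec{u})[-i] \to UM$. The images of these maps generate
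$h^i(M)$, because the sheaf of $i$-cycles of $UM$ is a quotient of a
sum of line bundles $\OO(\vec{u})$. Therefore $f$ is null.

Now let $M = M_0$ be finitely generated, and construct triangles
$$G_s \to M_s \to M_{s+1} \to G_s[1] \qquad (0 \le s \le d),$$
where $G_s \to M_s$ is the sum of all maps from shifts of $G$ to
$M_s$. The maps $M_s \to M_{s+1}$ are null, so their composition $M
\to M_{d+1}$ is zero. By the octahedral axiom, $M$ is a summand of an
iterated extension of $d+1$ coproducts of shifts of $G$. Since $M$ and
$G$ are compact, these coproducts may be taken finite (cf.\
\cite[Proposition 2.2.4]{BondalVandenBergh}). Thus $M \in \langle G
\rangle_{d+1}$.
\end{proof}

Next we turn to cohomology. We use the Hochschild form of the finite
generation condition, which implies the one in \cite{Bergh}.

\begin{assumption}[\textbf{Fg}]
There is a commutative Noetherian graded subalgebra $H$ of
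$\HH^*(\La)$ over which $\Ext^*_\La(X,Y)$ is finitely generated, for
all finitely generated modules $X$ and $Y$.
\end{assumption}

Trivial extensions of higher representation infinite algebras are
studied from this point of view in \cite{HauglandSandoy}. Our algebra
$B$ has global dimension $2d$ rather than $d$ (cf.\ \cite{HIMO}), so
we argue directly.

\begin{proposition}\label{Fg}
The algebra $\La = \La(d,d)$ satisfies \textbf{Fg}, and $\cx \La / \ra
= d+1$.
\end{proposition}

\begin{proof}
Here $2 \vec{\omega} = - \vec{c}$. In this proof, tensor products are
taken over $B$, and $B^\e$ is the enveloping algebra. Let $P \to DB$
be a finite projective bimodule resolution, put $Q = P[1]$, and write
$Q^j$ for the $j$th tensor power. The complex $Q$ is invertible in
$\Der(B^\e)$. Since $- \otimes P$ is the Serre functor of $\Der^b(\mod
B)$, the functor $- \otimes Q$ corresponds to $(\vec{\omega})[d+1]$.

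The dg algebra $\widetilde{\La} = B \ltimes P$ is quasi-isomorphic to
$\La$. Consider its normalized bar resolution relative to $B$,
$$\mathbb{B} = \bigoplus_{j \ge 0} \widetilde{\La} \otimes Q^j \otimes
\widetilde{\La} \longrightarrow \widetilde{\La}.$$
The product of any two elements of $P$ is zero. Hence the differential
of $\mathbb{B}$ consists of the internal differential and the two
outer multiplications. The complex $B \otimes_{\widetilde{\La}}
\mathbb{B}$ is a homotopically projective resolution of $B$, and $P$
annihilates $B$. It follows that
$$E := \Ext^*_\La(B,B) \cong \bigoplus_{j \ge 0} \bigoplus_{n}
\Hom_{\Der(B)}(Q^j, B[n]) \cong \bigoplus_{j \ge 0} \bigoplus_n
\Ext_\X^{n - j(d+1)}(T(j\vec{\omega}), T).$$
By Proposition \ref{GL}(ii), the subspace
$$E' = \bigoplus_{j \ge 0} \Hom_\X(T(j\vec{\omega}), T) =
\bigoplus_{0 \le \vec{u}, \vec{v} \le d\vec{c}} \ \bigoplus_{j \ge 0}
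R_{\vec{v} - \vec{u} - j\vec{\omega}}$$
has finite codimension in $E$. Separating even and odd $j$, we see
that $E'$ is a finite sum of truncations of free graded $S$-modules of
rank one. In particular, it is a finitely generated $S$-module of
Krull dimension $d+1$. We shall realize the action of a sufficiently
large subring of $S$ by Hochschild classes.

Put $p = 2d+2$, and consider the graded algebra
$$Z = \bigoplus_{s \ge 0} Z_s, \qquad Z_s = \Hom_{\Der(B^\e)}(Q^{2s},
B[sp]),$$
whose multiplication is the tensor product. The shifts involved are
even, so they cause no signs. Multiplication by $z_0^s$ embeds
$R_{\vec{w} - s\vec{c}}$ in $R_{\vec{w}}$ for every $\vec{w} \in
\LL$. Since $T$ has no higher self-extensions, Proposition
\ref{GL}(ii) therefore gives $\Ext^i_\X(T(-s\vec{c}),T) = 0$ for $i
\neq 0$. Thus $\RHom_B(Q^{2s}, B[sp])$ is the bimodule
$\Hom_\X(T(-s\vec{c}),T)$, placed in degree zero. By adjunction, $Z_s$
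consists of the elements of this bimodule which commute with $B$. Such
an element commutes with the idempotents, so it is a diagonal matrix
with entries in $S_s$. It also commutes with the nonzero elements of
$B$ in the positions $(\vec{u},0)$. As $R$ is free over $S$, all its
diagonal entries are equal. Hence $Z \cong S$ as graded algebras. The
algebra $Z$ acts on $E$ by $f \mapsto f \otimes \phi = \phi \circ (f
\otimes 1)$, and on $E'$ this is the action of $S$ considered above.

Since $Q$ is invertible, the equation
$$1_Q \otimes \phi = \gamma(\phi) \otimes 1_Q \colon Q^{2s+1} \to
Q[sp] \qquad (\phi \in Z_s)$$
in $\Der(B^\e)$ defines a graded algebra automorphism $\gamma$ of $Z$.
For $\zeta \in Z_1$ and homogeneous $\phi \in Z$, we have
$$\zeta \otimes \phi = \zeta \circ (1_{Q^2} \otimes \phi) = \zeta
\circ (\gamma^2(\phi) \otimes 1_{Q^2}) = \gamma^2(\phi) \otimes
\zeta.$$
As $Z$ is a commutative domain, this forces $\gamma^2 = 1$. The ring
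of invariants $Z^\gamma$ is therefore a finitely generated algebra,
and $Z$ is a finitely generated module over it. Consequently, so is
$E$.

Let $\phi \in Z_s$ be invariant, with $s \ge 1$. The complexes
$Q^{2s}$ and $Q^{2s+1}$ are bounded complexes of projective bimodules.
We may thus represent $\phi$ by a chain map, and then $1_Q \otimes
\phi - \phi \otimes 1_Q$ is null-homotopic. Regard $\phi$ as a cochain
of degree $sp$ on $\mathbb{B}$, with values in $B \subseteq
\widetilde{\La}$. Its degree is even, so its coboundary is, up to sign
and suspension, the $P$-valued map $1_Q \otimes \phi - \phi \otimes
1_Q$. A null-homotopy gives a cochain $\psi$ on $Q^{2s+1}$, with
values in $P$, whose internal differential cancels this coboundary.
The outer multiplications vanish on $\psi$, since $P \cdot P = 0$.
Hence $\phi + \psi$ is a cocycle, and defines a class in
$\HH^{sp}(\La)$. This class acts on $E$ by the cup product. The values
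of $\psi$ annihilate $B$, so the action is $f \mapsto f \otimes \phi$.

Lift in this way finitely many homogeneous generators of $Z^\gamma$,
and let $H \subseteq \HH^*(\La)$ be the subalgebra generated by the
lifts. It is concentrated in even degrees, so it is commutative and
Noetherian, and $E$ is a finitely generated $H$-module. Every simple
$\La$-module is a $B$-module, and has a finite resolution by finitely
generated projective $B$-modules. Therefore $B$ generates $\Der^b(\mod
\La)$ as a thick subcategory, and \textbf{Fg} follows from the long
exact sequences. Since $B$ and $\La / \ra$ generate the same thick
subcategory, the graded spaces $E$ and $\Ext^*_\La(\La/\ra, \La/\ra)$
have the same rate of growth. This rate is $d+1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $c \ge 2$. The symmetric algebra $\La = \La(c-1,c-1)$ satisfies
\textbf{Fg}, and
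$$\cx \La / \ra = c, \qquad \dim ( \stmod \La ) = c-1, \qquad 2c-4 \le
\repdim \La \le \ell\ell(\La) = 2c.$$
\end{theorem}

\begin{proof}
Proposition \ref{Fg} gives \textbf{Fg} and the complexity. By
\cite[Theorem 3.1]{Bergh}, a selfinjective algebra with \textbf{Fg}
satisfies $\dim ( \stmod \La ) \ge \cx \La / \ra - 1$, and here the
reverse inequality is Proposition \ref{dimension}. The bounds on the
representation dimension are those of Proposition \ref{bounds}.
\end{proof}

Letting $c$ tend to infinity, we obtain the following.

\begin{corollary}
The difference $\repdim \La - \dim ( \stmod \La )$ is unbounded on the
class of complex symmetric algebras satisfying \textbf{Fg}. More
precisely, if $a$ and $b$ are real numbers such that $\repdim \La \le
a \dim ( \stmod \La ) + b$ holds throughout this class, then $a \ge
2$.
\end{corollary}

The Kodaira--Spencer classes of an algebra defined over
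$\overline{\mathbb{Q}}$ are zero, so Theorem \ref{lower} says nothing
about such algebras. On the other hand, the proofs of Propositions
\ref{dimension} and \ref{Fg} only use that the forms $f_a$ are in
general position. This suggests the following.

\begin{question}
Can the representation dimension of $\La(d,d)$ drop when the $t_{ij}$
are specialized to algebraic numbers, with the forms $f_a$ still in
general position? Can Rouquier's inequality be strict in positive
characteristic, and in particular for a group algebra?
\end{question}

We conclude with three further families. The last one shows that the
factor two in Theorem \ref{lower} cannot be improved.

\begin{examples}
(i) For $\La = \La(d,d+2)$, Propositions \ref{bounds} and
\ref{dimension} give
$$\dim ( \stmod \La ) \le d, \qquad 2d \le \repdim \La \le 2d+2.$$
If we do not ask for \textbf{Fg}, then Rouquier's inequality is thus
already strict for the algebra $\La(3,5)$, which has Loewy length
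eight.

(ii) For $r = d+1$ we have $2 \vec{\omega} = 0$, so the square of the
Serre functor of $\Der^b(\mod B)$ is a shift. By \cite{CDIM}, the
trivial extension of such an algebra is periodic as a bimodule. Hence
$\La(d,d+1)$ satisfies \textbf{Fg} and has complexity one. The lower
bound of \cite{Bergh} for its representation dimension is two, whereas
Proposition \ref{bounds} shows that the true value is at least $2d$,
and so within two of the Loewy length.

(iii) For $(d,r) = (1,2)$, the algebra $B$ is a tubular canonical
algebra of type $(2,2,2,2)$. Let $A$ be the tensor product over $k$ of
$m$ such algebras, with all the parameters algebraically independent.
By the proof of Proposition \ref{product}, each factor has a nonzero
Kodaira--Spencer class for some derivation which kills the parameters
of the other factors. The K\"unneth formula gives $\ks A \ge m$.

On the other hand, we have $\gldim A = 2m$, and $DA
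\otimes^{\mathbf{L}}_A DA \cong A[2m]$ in $\Der^b(\mod A)$. By
\cite[Theorem 3.1]{IyamaOppermann}, these two properties imply that
$A$ has a $2m$-cluster tilting module. Such a module is a
generator-cogenerator whose endomorphism ring has global dimension at
most $2m+1$ (cf.\ \cite{Iyama2}). Therefore
$$2m \le \repdim A \le 2m+1.$$
For comparison, a tensor product of $m$ Kronecker algebras has
representation dimension $m+2$ (cf.\ \cite{Ringel}), although in both
cases the factors are derived equivalent to tame hereditary
categories.
\end{examples}

\end{document}
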